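\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\sdim}{sdim}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Two-coloured polygons and the braided monoidal category of free super-bosons}
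\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Runkel equipped the representations of the free super-boson mode algebra with a tensor product, an associator and a braiding. For symplectic fermions his category includes the twisted representations, and its coherence rests on sixteen pentagon and sixteen hexagon identities verified by Davydov and Runkel.

In this paper the theorem is given a short, self-contained proof. All bracketings of a tensor product are realised inside one Grassmann algebra, with a variable for each vertex of a two-coloured polygon. The associator then becomes a rotation invariant flip, and the pentagon reduces to the bilinearity of a pairing and a translation in a Berezin integral. The hexagons reduce to four short calculations. The spaces of vertex operators are computed in all sectors at once by Frobenius reciprocity.
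\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Let $\h$ be a finite-dimensional complex super-vector space with an even, non-degenerate, supersymmetric form $(-,-)$. Free super-bosons \cite{Kac} are described by modes with bracket
\begin{equation}\label{eq:modes}
 [a_m,b_n]=m\,(a,b)\,\delta_{m+n,0}\ ,\qquad a,b\in\h\ ,
\end{equation}
where $m,n\in\Zb$ in the untwisted sector and $m,n\in\Zb+\frac12$ in the twisted sector. A purely odd $\h$ gives the symplectic fermions of \cite{Kausch}. The representations of interest are induced from their ground states, which form the category
\[
 \Cc=\Cc_0\oplus\Cc_1\ ,\qquad
 \Cc_0=\{\text{locally finite $\h$-modules}\}\ ,\quad
 \Cc_1=\{\text{super-vector spaces}\}\ .
\]
Here $\h$ is an abelian Lie super-algebra, morphisms are even, and objects may have infinite dimension. We write $|A|=j$ for $A\in\Cc_j$. Formulas are given for such objects and are extended additively.

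In \cite{Ru}, Runkel derives a tensor product on $\Cc$ from vertex operators and shows that explicit associativity and braiding isomorphisms satisfy the axioms of a braided monoidal category. Our aim is a simpler proof of this result, with the same formulas and in the same generality. We first state it and then compare the proofs.

\subsection{Free super-bosons}

Let $H=U(\h)$. Put $A\ast B=H\otimes A\otimes B\in\Cc_0$ if $|A|=|B|=1$, with $\h$ acting on $H$. (Unless $\h$ is purely odd, this $\h$-module need not be locally finite, and $\Cc_0$ has to be enlarged to all $\h$-modules at this point.) In the other sectors put $A\ast B=A\otimes B\in\Cc_{|A|+|B|}$; this is the tensor product of $\h$-modules if $|A|=|B|=0$, and that of super-vector spaces otherwise.

Choose homogeneous bases of $\h$ with $(u^k,v^l)=\delta_{kl}$, and let $\Omega=\sum_k v^k\otimes u^k$. Superscripts indicate the tensor factors on which an element acts, as in $\Omega^{(ij)}=\sum_k (v^k)^{(i)}(u^k)^{(j)}$. We write $\tau$ for the symmetry of super-vector spaces and $\omega$ for the parity involution. The space $\Vc_{A,B}^C$ of vertex operators is recalled in Definition~\ref{def:vo}.

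\begin{theorem}[{\cite[Thms.\,3.12, 3.13, Prop.\,6.1]{Ru}}]\label{thm:boson}
\mbox{}
\begin{enumerate}
\item[\rm(i)] There are isomorphisms $\Vc_{A,B}^C\cong\Hom(A\ast B,C)$, natural in $A,B,C\in\Cc$.
\item[\rm(ii)] $(\Cc_0,\ast)$ is a braided monoidal category, with the associator of super-vector spaces and the braiding $\tau_{A,B}\circ\exp(-\ii\pi\Omega^{(12)})$.
\end{enumerate}
\end{theorem}

\subsection{Symplectic fermions}\label{sec:sf}

Let $\h$ be purely odd of dimension $2N$. Then $H$ is a Grassmann algebra and $\ast$ closes on $\Cc$. Denote the product, coproduct and antipode of $H$ by $\mu,\Delta,S$, and its action on $A$ by $\rho^A$.

Fix a non-degenerate $\Gamma\in\h\otimes\h$ with $\tau(\Gamma)=\Gamma$, and $\beta\in\Cb$ with $\beta^4=(-1)^N$. Put $q=\frac12\mu(\Gamma)$, so that $q^N$ spans the top degree of $H$. Let $\lambda:H\to\Cb$ vanish outside the top degree and satisfy the two equivalent conditions
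\begin{equation}\label{eq:lambda}
 \lambda(e^{q})=\beta^{2}\ ,\qquad \lambda(e^{-q})=\beta^{-2}\ .
\end{equation}
Set $\phi=(\id\otimes\lambda\mu)\circ(e^{-\Gamma}\otimes\id):H\to H$. The associator $\alpha_{A,B,C}:A\ast(B\ast C)\to(A\ast B)\ast C$ depends on the degrees of $A,B,C$ as follows:
\begin{equation}\label{eq:alpha}
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l}
000,\ 001,\ 100 & \id\\
010 & \exp\Gamma^{(13)}\quad\text{on } A\otimes B\otimes C\\
101 & \exp\Gamma^{(13)}\quad\text{on } H\otimes A\otimes B\otimes C\\
011 & \big[\big(\id_H\otimes\rho^A(S\otimes\id_A)\big)\circ(\Delta\otimes\id_A)\circ\tau_{A,H}\big]\otimes\id_{B\otimes C}\\
110 & (\id\otimes\rho^C)\circ(\id_H\otimes\tau_{H,A\otimes B}\otimes\id_C)\circ(\Delta\otimes\id)\\
111 & (\phi\otimes\id)\circ(\tau_{A,H}\otimes\id_{B\otimes C})
\end{array}
\end{equation}
The braiding $c_{A,B}:A\ast B\to B\ast A$ is
\begin{equation}\label{eq:c}
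\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l@{\qquad\quad}l|l}
00 & \tau_{A,B}\circ\exp(-\Gamma^{(12)}) & 10 & \tau_{A,B}\circ(\id_A\otimes e^{q}\omega_B)\\
01 & \tau_{A,B}\circ(e^{q}\otimes\id_B) & 11 & \beta\,(\id_H\otimes\tau_{A,B})\circ(e^{-q}\otimes\id_A\otimes\omega_B)
\end{array}
\end{equation}

\begin{theorem}[{\cite[Thms.\,6.2, 6.4]{Ru}, \cite{DR}}]\label{thm:main}
$(\Cc,\ast,\alpha,c)$ is a braided monoidal category.
\end{theorem}

The category of \cite{Ru} is the case $\Gamma=\ii\pi\Omega$, $\beta=e^{-\ii\pi N/4}$.

\medskip

In \cite{Ru}, Theorem~\ref{thm:main} is deduced from \cite[Sects.\,3, 4]{DR}, where the sixteen pentagons and sixteen hexagons are solved with string diagrams. That work covers a much wider class of Hopf algebras. The finite-dimensional part of $\Cc$ has since been identified with the representations of a quasi-Hopf algebra \cite{GR,FGR}, by another long calculation. Vertex operator algebra theory gives a braided category as well (see \cite{McR}), but does not by itself produce the formulas \eqref{eq:alpha} and \eqref{eq:c}.

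The proof below exploits the fact that $H$ is an algebra of functions. In suitable coordinates five of the eight associators are identities, and the other three have a common kernel $e^W$, with $W$ antisymmetric in the corners of a quadrilateral. The pentagon thereby acquires a rotation symmetry which leaves two non-trivial cases. For the hexagons, a change of signs exchanges the two axioms, and the fact that $\Cc_1$ generates $\Cc$ leaves four cases. The only integral evaluated is a Gaussian. For Theorem~\ref{thm:boson}\,(i), one lemma replaces the normal ordered exponentials and the recursively defined pairings of \cite[Sect.\,3.3, App.\,A.3]{Ru}.

Some ingredients have precedents for Tambara--Yamagami categories \cite{TY}, whose analogy with $\Cc$ underlies \cite{DR}. Their $6j$-symbols are sorted by a $\Zb/2\Zb$-valued cocycle on a tetrahedron in \cite{DMS}, and they are built from two-coloured planar diagrams and the Fourier transform in \cite{LMP}. Different solutions of a pentagon equation in terms of Berezin integrals appear in \cite{BK}.

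No result of \cite{Ru} or \cite{DR} is used in the proofs. We rely only on the Poincar\'e--Birkhoff--Witt (PBW) theorem and on Mac Lane's theorem that every monoidal category is monoidally equivalent to a strict one. The four-point blocks that led to \eqref{eq:alpha} are in part conjectural in \cite[Sect.\,5]{Ru}; they do not enter the two theorems and are not treated here. Sections~\ref{sec:modes} and~\ref{sec:vo} prove Theorem~\ref{thm:boson}\,(i). Sections~\ref{sec:assoc} and~\ref{sec:bmc} prove the remaining statements and can be read independently.

\section{Mode algebra and representations}\label{sec:modes}

For $X\in\Cc$ let $\hat X$ be the module over the modes $a_m$, $m\in\Zb+\frac12|X|$, induced from $X$. Positive modes annihilate $X$, and $a_0$ acts on $X$ as $a$. Thus $\hat X$ consists of the polynomials in the negative modes with coefficients in $X$. It is graded by the \emph{level}, which $a_m$ lowers by $m$. Let $\overline X=\prod_{n\ge0}\hat X_n$, and let $\pr:\overline X\to X$ be the projection to level zero.

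Let $U_n$ be the space of polynomials in the positive modes of total mode number $n$, and let $\Lin$ denote linear maps of arbitrary parity. In dual bases, the positive modes act as non-zero multiples of the partial derivatives with respect to the negative modes. Hence
\begin{equation}\label{eq:fock}
 \hat X_n\longrightarrow\Lin(U_n,X)\ ,\qquad w\longmapsto(p\mapsto pw)\ ,
\end{equation}
is bijective.

The operator $L_{-1}=\frac12\sum_{m,k}v^k_m u^k_{-1-m}$ raises the level by one, and \eqref{eq:modes} gives $[L_{-1},a_m]=-m\,a_{m-1}$. Write $d=\sdim\h=\sum_k(v^k,u^k)$. The restriction of $L_{-1}$ to $X$ and the conformal weight operator $h_X:X\to X$ are
\[
\begin{array}{lll}
|X|=0:\quad & L_{-1}|_X=\sum_k v^k_{-1}u^k_0\ , & h_X=\frac12\sum_k v^ku^k\ ,\\[.4em]
|X|=1: & L_{-1}|_X=\frac12\sum_k v^k_{-1/2}u^k_{-1/2}\ ,\quad & h_X=\frac{d}{16}\ .
\end{array}
\]
By local finiteness, $x^{h_X}=\exp(\ln(x)h_X)$ is defined for $x>0$.

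\section{Vertex operators and the tensor product}\label{sec:vo}

\subsection{Vertex operators at a fixed point}

Let $|C|=|A|+|B|$ mod $2$. For $x>0$, $a\in\h$ and $m\in\Zb+\frac12|B|$, define operators $P_m(a)$ on $A\otimes\hat B$ and $Q_m(a)$ on $\overline C$. If $|A|=0$, put
\[
 P_m(a)=a_m+x^m a^{(1)}\ ,\qquad Q_m(a)=a_m\ .
\]
If $|A|=1$, put
\[
 P_m(a)=\ii x^{1/2}\sum_{k\ge0}\tbinom{1/2}{k}(-x)^{-k}a_{m+k}\ ,\qquad
 Q_m(a)=\sum_{k\ge0}\tbinom{1/2}{k}(-x)^{k}a_{m+\frac12-k}\ .
\]
Apart from the term $x^ma^{(1)}$, these are the expansions of $z^m(z-x)^{|A|/2}$ at $z=0$ and at $z=\infty$, with $z^n$ replaced by $a_n$.

\begin{definition}[{\cite[Def.\,3.1]{Ru}}]\label{def:vo}
$\Vc_{A,B}^C$ is the space of families of even linear maps $V(x):A\otimes\hat B\to\overline C$, $x>0$, such that
\begin{enumerate}
\item[(a)] for every $w$, every linear form on a level component of $V(x)w$ is smooth in $x$;
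\item[(b)] $\nabla V=0$, where $\nabla Y=\frac{d}{dx}Y-L_{-1}Y+YL_{-1}$;
\item[(c)] $Q_m(a)V(x)=V(x)P_m(a)$ for all $a$ and $m$.
\end{enumerate}
If $|C|\neq|A|+|B|$ mod $2$, the space is zero.
\end{definition}

Let $M$ be the space of even linear maps $A\otimes B\to C$, required to be $\h$-linear if $|A|=|B|=0$. Then $M\cong\Hom(A\ast B,C)$ naturally; for $|A|=|B|=1$ this is the universal property of a free $H$-module.

\begin{lemma}\label{lem:frob}
For fixed $x$, the map $V\mapsto\pr\circ V|_{A\otimes B}$ is a bijection from the even solutions of {\rm(c)} to $M$.
\end{lemma}

\begin{proof}
The $P$'s and the $Q$'s have the same scalar brackets. For $|A|=0$ these are \eqref{eq:modes}. For $|A|=1$, the identities $s^2=1+t$ and $ss'=\frac12$ for $s(t)=\sum_k\binom{1/2}{k}t^k$ give
\[
 [P_m(a),P_n(b)]=(a,b)\big((m+\tfrac12)\delta_{m+n,-1}-x\,m\,\delta_{m+n,0}\big)=[Q_m(a),Q_n(b)]\ .
\]
So (c) says that $V$ intertwines two representations of the Lie super-algebra $\g$ spanned by symbols $a_{[m]}$ and a central element $1$, with these brackets. Let $\g_+$ be the span of $1$ and the $a_{[m]}$ with $m\ge0$. Let $\n\subset\g_+$ be the span of the $a_{[m]}$ with $m+\frac12|A|>0$. Both are abelian.

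For $m<0$, the operator $P_m(a)$ is a non-zero multiple of $a_m$ plus terms which raise the level by less. By PBW, $A\otimes\hat B$ is therefore induced from its $\g_+$-submodule $A\otimes B$. Thus solutions of (c) correspond, by restriction, to $\g_+$-linear maps $A\otimes B\to\overline C$.

Similarly, $Q_m(a)$ is $a_{m+|A|/2}$ plus terms which lower the level by less. Hence
\[
 \overline C\longrightarrow\Lin(U(\n),C)\ ,\qquad w\longmapsto\big(p\mapsto\pr(pw)\big)\ ,
\]
is triangular with respect to the level, with diagonal entries \eqref{eq:fock}, and can be inverted level by level. In other words $\overline C$ is a coinduced $\n$-module, and every even $f:A\otimes B\to C$ lifts to a unique $\n$-linear map $V:A\otimes B\to\overline C$.

Finally, $\g_+=\n\oplus\Cb1$ unless $|A|=|B|=0$. In that case we also need $Q_0(a)V-VP_0(a)=0$ on $A\otimes B$. This map super-commutes with $\n$, so it vanishes if and only if its composition with $\pr$ does, that is, if and only if $f$ commutes with $a$.
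\end{proof}

\subsection{Tensor product functor}

\begin{proof}[Proof of Theorem~\ref{thm:boson}\,{\rm(i)}]
A vector-valued function on which all linear forms are smooth spans a finite-dimensional space over each compact interval, since otherwise some linear form would be unbounded there. So the usual rules of calculus apply in (a) and (b).

By Lemma~\ref{lem:frob}, families $V(x)$ satisfying (c) correspond to families $f(x)\in M$. In each level component of $V(x)w$, the two triangular inversions involve finitely many terms, which depend on $x$ through powers of $x^{\pm1/2}$. Hence (a) holds if and only if $f$ is smooth on each vector. Assume this.

On the generating functions $z^m(z-x)^{|A|/2}$, the derivation $\nabla$ acts as $\partial_x+\partial_z$. It follows that $\nabla P_m=mP_{m-1}$ and $\nabla Q_m=mQ_{m-1}$. Applying $\nabla$ to (c) then shows that $\nabla V$ satisfies (c) as well. Write $\Phi(Y)=\pr\circ V(x)\circ Y|_{A\otimes B}$. By Lemma~\ref{lem:frob} and $\pr\circ L_{-1}=0$, condition (b) is equivalent to $f'=-\Phi(L_{-1})$.

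By (c), $\Phi(P_m(a)Y)$ is zero if $m+\frac12|A|<0$, and is $a\,\Phi(Y)$ if $m+\frac12|A|=0$. According to the degrees of $A$ and $B$, and summing over $k$, we obtain
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{lr@{\;=\;}l}
00: & 0 & \Phi\big(P_{-1}(v^k)\,u^k_0\big)=\Phi(L_{-1})+x^{-1}f\,\Omega^{(12)}\ ,\\
01: & 0 & \Phi\big(P_{-1/2}(v^k)\,(u^k_{-1/2}-x^{-1/2}(u^k)^{(1)})\big)=2\Phi(L_{-1})-2x^{-1}fh_A\ ,\\
10: & 0 & \Phi\big(P_{-1}(v^k)\,u^k_0\big)=\ii x^{1/2}\big(\Phi(L_{-1})-x^{-1}fh_B\big)\ ,\\
11: & 2h_Cf & \Phi\big(P_{-1/2}(v^k)P_{-1/2}(u^k)\big)=-2x\,\Phi(L_{-1})+\frac d4 f\ .
\end{array}
\]
In case $00$, $\h$-linearity gives $f\,\Omega^{(12)}=h_Cf-f(h_A+h_B)$. So in every case (b) reads $xf'=h_Cf-f(h_A+h_B)$. Equivalently, $x^{-h_C}f(x)\,x^{h_A+h_B}$ is constant, that is,
\begin{equation}\label{eq:3pt}
 f(x)=x^{h_C}\,f(1)\,x^{-h_A-h_B}\ .
\end{equation}
For every $f(1)\in M$ this is a smooth family in $M$. Hence $V\mapsto f(1)$ is a bijection $\Vc_{A,B}^C\to M$, and it is natural by construction.
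\end{proof}

\begin{remark}
(i) Describing a vertex operator by its ground state component goes back to \cite{TK}. The ground state differential equation is that of \cite[Prop.\,3.3]{Ru}, and a version of $\g$ occurs in \cite[App.\,A.3]{Ru}. The isomorphism chosen in \cite[Thm.\,3.13]{Ru} differs from ours by a natural automorphism of $A\ast B$.

(ii) For $\Gamma=\ii\pi\Omega$ and $\beta=e^{-\ii\pi N/4}$, the braiding \eqref{eq:c} with $\omega_B$ omitted equals $\tau_{A,B}\circ e^{\ii\pi(h_A+h_B-h_{A\ast B})}$. This is the half-monodromy of \eqref{eq:3pt}, as in \cite[Sect.\,4]{Ru}.
\end{remark}

\section{Coloured polygons and the associator}\label{sec:assoc}

In this section we are in the setting of Section~\ref{sec:sf}. The letters $x,y,z,w$ now denote Grassmann variables.

\subsection{Berezin integrals}

A \emph{variable} in a supercommutative algebra $R$ is an even linear map $x:\h\to R$. It extends to an algebra map $H\to R$, written $f\mapsto f(x)$. Evaluating $\Gamma$ on two variables gives an even element $\pair xy=\Gamma(x,y)$ of $R$, bilinear and symmetric in $x$ and $y$. In this notation
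\[
 q(x)=\tfrac12\pair xx\ ,\qquad(\Delta f)(x,y)=f(x+y)\ ,\qquad(Sf)(x)=(\omega_Hf)(x)=f(-x)\ .
\]
Write $R[y]=R\otimes H$ for the algebra obtained by adjoining a free variable $y$. The Berezin integral \cite{Be} is the $R$-linear map $\int dy=\id\otimes\lambda:R[y]\to R$. It only sees the top degree in $y$, which is even. So it is invariant under $y\mapsto\pm y+x$ for any variable $x$ in $R$, and integrals over different variables commute. We have
\[
 (\phi f)(x)=\int e^{-\pair xy}f(y)\,dy\ ,
\]
and completing the square in \eqref{eq:lambda} gives
\begin{equation}\label{eq:gauss}
 \int e^{-q(y)-\pair xy}\,dy=\beta^{-2}e^{q(x)}\ .
\end{equation}

\begin{lemma}\label{lem:fourier}
\begin{enumerate}
\item[\rm(i)] $\phi^2=\omega_H$. Hence $\phi^{-1}$ is the integral operator with kernel $e^{+\pair xy}$.
\item[\rm(ii)] $\beta^2\,\phi\,e^{-q}\,\phi^{-1}=e^{q}\,\phi\,e^{q}$, where $e^{\pm q}$ acts by multiplication.
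\end{enumerate}
\end{lemma}

\begin{proof}
(i) The element $\delta(x)=\int e^{-\pair xy}dy$ has top degree in $x$, so $\int\delta(x)f(x)\,dx=\lambda(\delta)f(0)$. Taking $f=e^{-q}$ and integrating over $x$ first gives $\lambda(\delta)=\beta^{-2}\lambda(e^q)=1$. Therefore $(\phi^2f)(x)=\int\delta(x+z)f(z)\,dz=f(-x)$.

(ii) By \eqref{eq:gauss}, the left hand side has kernel
\[
 \beta^2\int e^{-\pair xy-q(y)+\pair yz}\,dy=e^{q(x-z)}=e^{q(x)}\,e^{-\pair xz}\,e^{q(z)}\ .\qedhere
\]
\end{proof}

\subsection{Grassmann objects}\label{sec:grass}

Call $A\in\Cc_j$ a \emph{Grassmann object} if its underlying space is a Grassmann algebra and, for $j=0$, $\h$ acts by left multiplication with a variable $x_A$, the \emph{charge} of $A$. Products of Grassmann objects are Grassmann objects. The charge $x_{AB}$ of $A\ast B$ is $x_A+x_B$ if both factors are untwisted, and is a new free variable if both are twisted.

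With $\theta$ a single odd generator, two examples are
\[
 G_1=\Cb[\theta]\in\Cc_1\ ,\qquad G_0=H\otimes\Cb[\theta]\in\Cc_0\ .
\]
Every homogeneous vector of an object of $\Cc_j$ lies in the image of a morphism from $G_j$. A bracketed product is thus spanned by the images of products of such morphisms. Consequently:
\begin{equation}\label{eq:test}
\parbox{.82\textwidth}{\em An identity between natural linear maps of bracketed products holds as soon as it holds when each factor is $G_0$ or $G_1$.}
\end{equation}

Let $A,B,C$ be Grassmann objects and let $E=A\otimes B\otimes C$. The maps $\tau$ are algebra isomorphisms, and we suppress them from now on. Each bracketing is then $E$, or $E$ with one free variable adjoined. The associator \eqref{eq:alpha} is $E$-linear, and its non-trivial cases read
\begin{equation}\label{eq:alpha2}
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l}
010 & \text{multiplication by } e^{\pair{x_A}{x_C}}\\
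101 & \text{multiplication by } e^{\pair{x_{ABC}}{x_B}}\\
011 & f(x_{BC})\mapsto f(x_{ABC}-x_A)\\
110 & f(x_{ABC})\mapsto f(x_{AB}+x_C)\\
111 & f(x_{BC})\mapsto\int e^{-\pair{x_{AB}}{x_{BC}}}f(x_{BC})\,dx_{BC}
\end{array}
\end{equation}

\subsection{The associator as a flip}\label{sec:flip}

Let $A_1,\dots,A_n\in\{G_0,G_1\}$, and let $\theta_j$ be the generator $\theta$ of $A_j$. Take a convex polygon with vertices $0,\dots,n$ in cyclic order, and give vertex $j$ the \emph{colour}
\[
 \eps_j=|A_1|+\dots+|A_j| \mod 2\ .
\]
A bracketing of $A_1\ast\dots\ast A_n$ is a triangulation $t$ of the polygon. The edges $ij$ of $t$, with $i<j$ and sides included, correspond to the subproducts $A_{i+1}\ast\dots\ast A_j$. A subproduct is untwisted exactly when its edge is monochromatic.

Attach a free variable to each vertex, and set
\[
 R=\Cb[\theta_1,\dots,\theta_n][x_0,\dots,x_n]\ ,\qquad x_{ij}=x_j-x_i\ .
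\]
Let $R_t\subset R$ be the subalgebra generated by the $\theta$'s and by the $x_{ij}$ for the monochromatic edges $ij$ of $t$.

\begin{lemma}\label{lem:model}
The product with bracketing $t$ is isomorphic to $R_t$, by an algebra map which fixes the $\theta$'s and sends the charge of each untwisted subproduct $ij$ to $x_{ij}$.
\end{lemma}

\begin{proof}
Besides the $\theta$'s, the product has one free variable for each factor $G_0$ and one for each product of two twisted objects. Call the corresponding edges \emph{free}, and send their variables to the $x_{ij}$. Every other charge is the sum of the charges of two smaller subproducts. Since $x_{ik}=x_{ij}+x_{jk}$, all charges have the stated images, and the image of the map is $R_t$.

The map is injective if the $x_{ij}$ of the free edges are linearly independent, that is, if these edges contain no cycle. Suppose there is one, with smallest vertex $i$ and largest vertex $k$. As edges do not cross, $ik$ belongs to the cycle, and the rest of the cycle passes through the vertex $j$ of the triangle $i<j<k$ of $t$. But $ik$ is free, so $j$ has the other colour. This is impossible, since free edges are monochromatic.
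\end{proof}

For four distinct vertices, define $W_{ijkl}\in R$ to be zero unless there are two vertices of each colour. In that case let it be totally antisymmetric in its indices, with
\begin{equation}\label{eq:W}
 W_{ijkl}=\pair{x_{ij}}{x_{kl}}\qquad\text{if }\ \eps_i=\eps_j\ne\eps_k=\eps_l\ .
\end{equation}
This is consistent, because $\pair{x_{ij}}{x_{kl}}$ changes sign under $i\leftrightarrow j$ and under $k\leftrightarrow l$, and is invariant under the exchange of the two pairs.

Let $i,j,k,l$ be in cyclic order. Let $t$ contain this quadrilateral with the diagonal $jl$, and let $t'$ arise by replacing $jl$ with $ik$. The \emph{flip} $F_{ijkl}:R_t\to R_{t'}$ is
\begin{equation}\label{eq:flip}
 F_{ijkl}\,f=
 \begin{cases}
 \int e^{W_{ijkl}}f\;dx_{jl} & \text{if the colours of $i,j,k,l$ alternate,}\\[.2em]
 e^{W_{ijkl}}f & \text{otherwise.}
 \end{cases}
\end{equation}
To make this precise, let $R'$ be generated by the $\theta$'s and the variables of the monochromatic edges common to $t$ and $t'$. If the colours do not alternate, a monochromatic diagonal is the sum of two monochromatic sides of the quadrilateral. Then $R_t=R'=R_{t'}$, and this algebra contains $W_{ijkl}$. Suppose the colours alternate. A path of common edges from $j$ to $l$ must meet $i$ or $k$, so it is not monochromatic, and likewise for paths from $i$ to $k$. Hence $x_{jl}$ and $x_{ik}$ are independent free variables over $R'$. We have $R_t=R'[x_{jl}]$ and $R_{t'}=R'[x_{ik}]$, and the integral is linear over $R'[x_{ik}]$.

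\begin{proposition}\label{prop:flip}
\begin{enumerate}
\item[\rm(i)] For $i<j<k<l$, Lemma~\ref{lem:model} identifies $F_{ijkl}$ with the associator of the subproducts $ij$, $jk$, $kl$, tensored with the identity on the remaining factors.
\item[\rm(ii)] For $i,j,k,l$ in cyclic order, $F_{jkli}=F_{ijkl}^{-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Compare with \eqref{eq:alpha2}. The substitutions in cases $011$ and $110$ become $x_{jl}\mapsto x_{il}-x_{ij}$ and $x_{il}\mapsto x_{ik}+x_{kl}$, which are identities in $R$. So the associator is the identity in the five cases in which three or four vertices share a colour. In the cases $010$, $101$ and $111$, \eqref{eq:W} gives respectively
\[
 W_{ijkl}=\pair{x_{ij}}{x_{kl}}\ ,\qquad
 W_{ijkl}=\pair{x_{il}}{x_{jk}}\ ,\qquad
 W_{ijkl}=-\pair{x_{ik}}{x_{jl}}\ ,
\]
as required. In case $111$, the generators which the associator keeps fixed lie in $R'$, and they generate it by dimension. So the two integrals agree.

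(ii) A cyclic shift of four indices is odd, so $W_{jkli}=-W_{ijkl}$. This settles the non-alternating case. The alternating case is Lemma~\ref{lem:fourier}\,(i).
\end{proof}

\section{Braided monoidal category}\label{sec:bmc}

For an associator $\alpha$, the two hexagon identities are
\begin{align}
 c_{A,B\ast C}&=\alpha_{B,C,A}\,(\id\ast c_{A,C})\,\alpha_{B,A,C}^{-1}\,(c_{A,B}\ast\id)\,\alpha_{A,B,C}\ ,\tag{H1}\label{H1}\\
 c_{A\ast B,C}&=\alpha_{C,A,B}^{-1}\,(c_{A,C}\ast\id)\,\alpha_{A,C,B}\,(\id\ast c_{B,C})\,\alpha_{A,B,C}^{-1}\ .\tag{H2}\label{H2}
\end{align}

\subsection{The untwisted sector}

\begin{proof}[Proof of Theorem~\ref{thm:boson}\,{\rm(ii)}]
Here $\h$ is arbitrary. Tensor products of locally finite modules are locally finite. On them the $\Omega^{(ij)}$ are commuting $\h$-linear operators whose exponentials converge. The hexagons follow because $\Omega$ acts as $\Omega^{(12)}+\Omega^{(13)}$ on $A\otimes(B\otimes C)$ and as $\Omega^{(13)}+\Omega^{(23)}$ on $(A\otimes B)\otimes C$.
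\end{proof}

\subsection{Pentagon identity}

We return to purely odd $\h$. The maps $\alpha$ and $c$ are natural by construction, and $c$ is visibly an isomorphism in $\Cc$. Whenever the triple product is untwisted, \eqref{eq:alpha2} commutes with multiplication by the total charge, so $\alpha$ is a morphism in $\Cc$ by \eqref{eq:test}. It is invertible: in case $111$ by Lemma~\ref{lem:fourier}, and in cases $011$ and $110$ because $h\otimes v\mapsto\sum h_{(1)}\otimes h_{(2)}v$ and $h\otimes v\mapsto\sum h_{(1)}\otimes S(h_{(2)})v$ are mutually inverse. The unit is the trivial module $\Cb\in\Cc_0$, and the triangle identity holds since $\alpha_{A,\Cb,C}=\id$.

\begin{proposition}\label{prop:pentagon}
The associator $\alpha$ satisfies the pentagon identity.
\end{proposition}

\begin{proof}
By \eqref{eq:test} and Proposition~\ref{prop:flip}\,(i), we must show $F_{0234}F_{0124}=F_{0123}F_{0134}F_{1234}$ for every colouring of the vertices $0,\dots,4$. By Proposition~\ref{prop:flip}\,(ii), this says
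\begin{equation}\label{eq:pent}
 F_{0123}\,F_{3401}\,F_{1234}\,F_{4012}\,F_{2340}=\id\ .
\end{equation}
The flips depend only on the cyclic order of the vertices and on their partition into colour classes. Rotating the pentagon permutes the five factors cyclically, which does not affect the validity of \eqref{eq:pent}. If the smaller colour class has at most one element, all five flips are identities. Otherwise we may rotate it to $\{3,4\}$ or to $\{2,4\}$.

\smallskip\noindent
\emph{The class $\{3,4\}$.} No quadrilateral alternates, and the left hand side of \eqref{eq:pent} is multiplication by the exponential of
\[
 W_{3401}+W_{1234}+W_{2340}=\pair{x_{01}+x_{12}+x_{20}}{x_{34}}=0\ .
\]

\noindent
\emph{The class $\{2,4\}$.} Here $F_{0123}$ and $F_{3401}$ are identities. For both alternating quadrilaterals, $R'$ is generated by the $\theta$'s and $x_{01}$. Translating the integration variable by $x_{01}$ gives
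\[
 F_{4012}F_{2340}\,f
 =e^{-\pair{x_{24}}{x_{01}}}\!\int e^{\pair{x_{24}}{x_{03}}}f\,dx_{03}
 =\int e^{\pair{x_{24}}{x_{13}}}f\,dx_{13}
 =F_{2341}\,f\ ,
\]
and $F_{2341}=F_{1234}^{-1}$.
\end{proof}

\subsection{Hexagon identities}

\begin{proposition}\label{prop:H1}
The family $c$ satisfies \eqref{H1}.
\end{proposition}

\begin{proof}
First let $B$ be twisted. By \eqref{eq:test} we may take $A,B,C$ to be Grassmann objects. Write $x=x_A$, $z=x_C$ and $w=x_{ABC}$ whenever these are defined. If exactly two objects are twisted, we identify all six products in \eqref{H1} with $E[w]$. By \eqref{eq:alpha2}, the associators of types $011$ and $110$ then become identities. Dropping the identity maps, \eqref{H1} reads
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l@{\qquad}r@{\;=\;}l}
010: & e^{q(x)} & e^{-\pair xz}\cdot e^{q(x)}\cdot e^{\pair xz}\ ,\\
011: & e^{-\pair{x}{w-x}} & e^{q(x)}\cdot e^{-\pair wx}\cdot e^{q(x)}\ ,\\
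110: & \beta e^{-q(w)}\omega_B\omega_C & e^{\pair wz}\cdot e^{q(z)}\omega_C\cdot\beta e^{-q(w-z)}\omega_B\ ,\\
111: & e^{q}\,\omega_H\omega_B\omega_C & \phi\cdot\beta e^{-q}\omega_C\cdot\phi^{-1}\cdot\beta e^{-q}\omega_B\cdot\phi\ .
\end{array}
\]
The first line is clear, and the second is $\pair xx=2q(x)$. In the third, $\omega_C$ fixes $w$ and reverses the sign of $z$, so the line amounts to $q(w+z)=q(w)+\pair wz+q(z)$. In the fourth, $\omega_B$ and $\omega_C$ commute with the operators on $H$, and Lemma~\ref{lem:fourier} gives
\[
 (\beta^2\phi\,e^{-q}\phi^{-1})\,e^{-q}\phi=e^q\phi^2=e^q\omega_H\ .
\]

Now let $B=X\ast Y$ with $X$ and $Y$ twisted. By Proposition~\ref{prop:pentagon} we may compute as if $\Cc$ were strict. Omitting $\ast$ between objects, three applications of the case just proved give
\begin{align*}
 c_{A,XYC}&=(\id_X\ast c_{A,YC})(c_{A,X}\ast\id_{YC})\\
 &=(\id_{XY}\ast c_{A,C})(\id_X\ast c_{A,Y}\ast\id_C)(c_{A,X}\ast\id_{YC})\\
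 &=(\id_{XY}\ast c_{A,C})(c_{A,XY}\ast\id_C)\ .
\end{align*}
The object $G_0$ is of this form, with $X=G_1$ and $Y=\Cb\in\Cc_1$. So \eqref{eq:test} covers all untwisted $B$.
\end{proof}

It remains to treat \eqref{H2}. Taking inverses shows that it is the same as \eqref{H1} for the family $\bar c_{A,B}=c_{B,A}^{-1}$. We will see that $\bar c$ is, up to a change of signs, the braiding for other parameters.

Let $\alpha'$ and $c'$ be given by \eqref{eq:alpha} and \eqref{eq:c} for the parameters $(-\Gamma,\beta^{-1})$. By \eqref{eq:lambda}, these parameters have the same $\lambda$. Let $J_{A,B}:A\ast B\to A\ast B$ act by $\omega_B$ on the factor $B$ if $A$ is twisted, and let it be the identity otherwise. This is a natural involution in $\Cc$, because for twisted $A$ the product $A\ast B$ only involves the super-vector space underlying $B$.

\begin{lemma}\label{lem:mirror}
The identity functor with monoidal structure $J$ carries $(\alpha,\bar c)$ to $(\alpha',c')$. That is,
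\begin{align*}
 \alpha'_{A,B,C}\,J_{A,B\ast C}\,(\id\ast J_{B,C})&=J_{A\ast B,C}\,(J_{A,B}\ast\id)\,\alpha_{A,B,C}\ ,\\
 c'_{A,B}\,J_{A,B}&=J_{B,A}\,\bar c_{A,B}\ .
\end{align*}
\end{lemma}

\begin{proof}
For the first identity use \eqref{eq:test} and Section~\ref{sec:flip} with $n=3$. On either side, the $J$'s apply $\omega$ to the tensor factor of an edge $ij$, $i<j$, exactly when the total degree $\eps_i$ of the objects to its left is odd. So both products of $J$'s are restrictions of the automorphism
\[
 x_j\mapsto(-1)^{\eps_j}x_j\ ,\qquad\theta_j\mapsto(-1)^{\eps_{j-1}}\theta_j
\]
of $R$. This automorphism sends $W$ to $-W$ and preserves the integrals. It therefore conjugates the flip \eqref{eq:flip} for $(\Gamma,\beta)$ into the flip for $(-\Gamma,\beta^{-1})$.

For the second identity, note that $c_{A,B}J_{A,B}$ is \eqref{eq:c} with $\omega_B$ omitted. Replacing $(\Gamma,q,\beta)$ by $(-\Gamma,-q,\beta^{-1})$ in that table gives $c'_{A,B}J_{A,B}=(c_{B,A}J_{B,A})^{-1}$.
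\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:pentagon} and the remarks preceding it, $(\Cc,\ast,\alpha)$ is monoidal. Proposition~\ref{prop:H1} gives \eqref{H1} for $(\alpha,c)$, and also for $(\alpha',c')$. By Lemma~\ref{lem:mirror}, the latter gives \eqref{H1} for $(\alpha,\bar c)$, which is \eqref{H2} for $(\alpha,c)$.
\end{proof}

\end{document}
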